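\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fs}{\mathrm{FS}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\rest}{{\restriction}}
\newcommand{\setn}[2]{\{#1\: :\:#2\}}

\begin{document}

\begin{center}
{\Large\bf Well-ordered generators for poset algebras\\[1mm]
over countable well quasi-orderings}

\vspace{3mm}
{\bf (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
Let $F(P)$ be the free Boolean algebra over a poset $P$, and let $L(P)$ be its
sublattice generated by $P$. Abraham, Bonnet and Kubi\'s proved that if $P$ is a
countable well quasi-ordering, then some better quasi-ordered sublattice of
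$L(P)$ generates $F(P)$.

We give a short direct proof with a stronger conclusion: the sublattice can be
taken to be a well-ordered chain. The chain is given by one formula in terms of
an arbitrary enumeration of $P$. The proof uses no induction on $P$ and no
preservation theorem for better quasi-orderings.
\end{abstract}

{\footnotesize\noindent
{\bf Mathematics Subject Classification.}
{\bf Primary:} 03G05, 06A06. {\bf Secondary:} 06E05, 06D05.}

\section{Introduction}

Well-orderings, better quasi-orderings and well quasi-orderings form three
successively larger classes of posets. The Boolean algebra freely generated by
a member of the largest class may also have generators that belong to one of
the smaller classes. We show that for a countable poset one can always reach
the smallest class, using only joins and meets of the original generators.
We start with the definitions.

A poset $P$ is \emph{well quasi-ordered} (\emph{wqo}) if it has neither an
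infinite descending chain nor an infinite antichain. We need only the following
immediate consequence.
\begin{itemize}
\item[$(\star)$] \emph{A subset $R$ of a wqo has finitely many minimal
elements, and each member of $R$ is greater than or equal to one of them.}
\end{itemize}
The definition of a \emph{better quasi-ordering} (\emph{bqo}) is recalled in
Section~\ref{S2}. A \emph{final segment} of $P$ is an upward closed subset, and
$\Fs(P)$ is the set of final segments.

The \emph{poset algebra} $F(P)$ of \cite{ABKR} is the Boolean algebra with
generators $x_p$ $(p\in P)$ and relations $x_p\leq x_q$ for $p\leq q$. Thus any
order-preserving map $f$ from $P$ to a Boolean algebra determines a
homomorphism on $F(P)$ sending $x_p$ to $f(p)$. We write $+$, $\cdot$ and $-$
for the Boolean operations, and $L(P)$ for the closure of
$\setn{x_p}{p\in P}$ under $+$ and $\cdot$\,. As in \cite{ABK}, the class
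$\calB=\mathcal{G}^+_{bqo}$ consists of those $P$ for which some bqo sublattice
of $L(P)$ generates $F(P)$. Abraham, Bonnet and Kubi\'s proved the following
\cite[Theorem~2.12]{ABK}.

\begin{theoremA}
If $P$ is a countable wqo, then $P\in\calB$.
\end{theoremA}

Their proof, the only earlier one known to us, takes a minimal counterexample
and splits it into finitely many directed initial segments. It then uses the
closure of $\calB$ under sums and order-preserving images, which rests on
Nash-Williams' partition theorem. In the directed case it glues together
generating sets of relative algebras along a cofinal sequence. A further
preservation theorem turns the resulting bqo set into a bqo lattice.

Theorem~\ref{main} below dispenses with all these steps. We enumerate $P$ in any
way as $p_0,p_1,\dots$, order $\Fs(P)$ lexicographically, and take as generators
the rays determined by finite binary words. With $y_i=x_{p_i}$, the words of
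length three give
\[
y_0y_1y_2\leq y_0y_1\leq y_0(y_1+y_2)\leq y_0\leq y_0+y_1y_2
\leq y_0+y_1\leq y_0+y_1+y_2 .
\]
For every countable poset these rays form a chain in $L(P)$ that generates
$F(P)$. When $P$ is wqo, one application of $(\star)$ shows that the chain is
well ordered.

The ingredients have precedents. The representation of $F(P)$ on $\Fs(P)$ is
from \cite{ABKR}. Generating a countable Boolean algebra by a chain, through
successive refinement of finite chains, is classical; see \cite[\S15]{Kop} and,
for the setting of distributive lattices, \cite[\S II.4]{Gra}. Our chain is
that construction in closed form. Lemma~\ref{lex} is a variant of the
Kleene--Brouwer well-ordering of final segments studied by Aschenbrenner and
Pong \cite{AP}, who start from a linear extension of $P$ rather than an
enumeration. The way we use $(\star)$ also occurs, for another purpose, in
\cite[Lemma~3.6]{ABK}.

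What seems to have gone unnoticed is that the classical chain lies in $L(P)$
and already settles Theorem~A. Once this is seen, its well-ordering could be
deduced from the well-foundedness of $L(P)$ \cite[Theorem~2.5(1)]{ABK}. The
direct argument is shorter than the proof given there for that result, and we
assume none of the results just mentioned.

Section~\ref{S2} contains the complete proof. Section~\ref{S3} gives two
examples that mark the limits of the method. We do not decide whether all
uncountable wqos belong to $\calB$ \cite[Question~1.2(2)]{ABK}.

\section{Countable well quasi-orderings and the class $\calB$}
\label{S2}

A \emph{barrier} on $\omega$ is a family $B$ of nonempty finite subsets of
$\omega$, none contained in another, such that each infinite subset of $\omega$
has an initial segment in $B$. For $b,b'\in B$, write $b\triangleleft b'$ if
$\min b<\min b'$ and $b\setminus\{\min b\}$ is an initial segment of $b'$.
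A poset $Q$ is bqo if every map $f$ from a barrier to $Q$ satisfies
$f(b)\leq f(b')$ for some $b\triangleleft b'$.

The next two statements are standard. We include their proofs so that nothing
has to be looked up.

\begin{fact}
\label{basic}
{\rm(1)} Every well-ordered set is bqo.

{\rm(2)} For every poset $P$, the assignment
$x_p\mapsto\setn{R\in\Fs(P)}{p\in R}$ extends to an embedding of $F(P)$ into
the algebra of all subsets of $\Fs(P)$.
\end{fact}

\begin{proof}
(1) Choose $b\in B$ with $f(b)$ least, and let $b'\in B$ be an initial segment
of $(b\setminus\{\min b\})\cup\setn{n}{n>\max b}$. Since $b'\not\subseteq b$,
we have $b\triangleleft b'$, and $f(b)\leq f(b')$.

(2) The assignment respects the defining relations, so it extends to a
homomorphism $h$. Given $a\neq0$, take an ultrafilter $U$ of $F(P)$ containing
$a$, and let $R=\setn{p}{x_p\in U}\in\Fs(P)$. The equivalence
$R\in h(z)\Leftrightarrow z\in U$ holds for the generators, hence for all
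$z\in F(P)$. So $h(a)\neq\emptyset$.
\end{proof}

From now on we identify $F(P)$ with its image, so that
$x_p=\setn{R\in\Fs(P)}{p\in R}$.

Let $P=\setn{p_i}{i\in\omega}$, with repetitions allowed. Identify a set
$R\subseteq P$ with the binary sequence whose $i$-th digit is $1$ exactly when
$p_i\in R$, and let $R\rest n\in\{0,1\}^n$ be the word formed by its first $n$
digits. We compare two sequences, or two words of the same length,
\emph{lexicographically}: $s\prec t$ if, at the first place where they differ,
$s$ has $0$ and $t$ has $1$. This order is linear, and
\begin{equation}
\label{mono}
\text{if $s(i)\leq t(i)$ for all $i$, then $s\preceq t$.}
\end{equation}
In particular, $R\subseteq S$ implies $R\preceq S$.

\begin{lemma}
\label{lex}
If $P$ is a countable wqo, enumerated as above, then there is no infinite
sequence $R_0\prec R_1\prec\cdots$ in $\Fs(P)$.
\end{lemma}

\begin{proof}
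Suppose there is one, and let $R$ be the set of points that belong to all but
finitely many $R_k$. For fixed $n$, the words $R_k\rest n$ form a nondecreasing
sequence in a finite chain. They are therefore eventually constant, with final
value $R\rest n$. Hence $R_k\preceq R$ for every $k$.

By $(\star)$, some $R_k$ contains all the minimal elements of $R$ and, being a
final segment, contains $R$. Then $R\preceq R_k\prec R_{k+1}\preceq R$, a
contradiction.
\end{proof}

\begin{theorem}
\label{main}
If $P$ is a countable wqo, then $F(P)$ is generated by a well-ordered chain
$C\subseteq L(P)$. In particular, $P\in\calB$.
\end{theorem}

\begin{proof}
If $P$ is empty, take $C=\emptyset$. Otherwise enumerate $P$ as above. For
$n\geq1$ and each word $s\in\{0,1\}^n$ containing at least one $1$, put
\[
c_s=\setn{R\in\Fs(P)}{s\preceq R\rest n},
\]
and let $C$ be the set of all these $c_s$. In the sums below, $t$ ranges over
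words of the same length as $s$. Note that every $t\succeq s$ also contains
a~$1$.

\smallskip
\emph{$C$ is contained in $L(P)$.} We have
\[
c_s=\sum_{t\succeq s}\ \prod_{t(i)=1}x_{p_i}.
\]
Indeed, if $R\in c_s$, then $R$ belongs to the term with $t=R\rest n$.
Conversely, if $R$ belongs to the term indexed by $t$, then
$s\preceq t\preceq R\rest n$ by~\eqref{mono}.

\smallskip
\emph{$C$ generates $F(P)$.} The difference $c_s-\sum_{t\succ s}c_t$ is the set
of final segments that begin with $s$. The generator $x_{p_i}$ is the union of
these differences over the words $s$ of length $i+1$ that end in~$1$.

\smallskip
\emph{$C$ is well ordered.} Each $c_s$ is upward closed in the linear order
$\langle\Fs(P),\preceq\rangle$, so $C$ is a chain under inclusion. If
$d_0\supsetneq d_1\supsetneq\cdots$ in $C$, pick
$R_k\in d_k\setminus d_{k+1}$. The upward closed set $d_{k+1}$ contains
$R_{k+1}$ but not $R_k$. So $R_k\prec R_{k+1}$ for all $k$, contrary to
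Lemma~\ref{lex}.

\smallskip
Finally, a chain is a sublattice, and $C$ is bqo by Fact~\ref{basic}(1).
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
The same use of $(\star)$ reproves \cite[Theorem~2.5(1)]{ABK}: \emph{$L(P)$ is
well founded for every wqo $P$, countable or not.} (Compare the compactness
argument in \cite[Fact~1]{BBK}.) Suppose $u_0\supsetneq u_1\supsetneq\cdots$ in
$L(P)$. Pick $R_k\in u_k\setminus u_{k+1}$ and a nonprincipal ultrafilter $U$
on $\omega$, and let $R$ be the final segment
$\setn{p}{\setn{k}{p\in R_k}\in U}$. The equivalence
$R\in z\Leftrightarrow\setn{k}{R_k\in z}\in U$ passes from the generators to
all $z\in F(P)$, so $R$ lies in every $u_j$. By $(\star)$, $R\subseteq R_k$ for
some $k$. Members of $L(P)$ are upward closed in
$\langle\Fs(P),\subseteq\rangle$, so $R_k\in u_{k+1}$, a contradiction.
\end{remark}

\section{Examples}
\label{S3}

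The first example concerns the choice of order in Lemma~\ref{lex}, and the
second the countability assumption in Theorem~\ref{main}.

\subsection{A well quasi-ordering for which the choice of linear extension
matters}

Rado's wqo \cite{Rado} is the set $P$ of pairs $(i,j)$ with $i<j<\omega$, where
$(i,j)\leq(k,l)$ if either $j<k$, or $i=k$ and $j\leq l$. The final segments
$R_n=\setn{(i,j)\in P}{i\neq n,\ j\geq n}$ are pairwise incomparable, because
$(m,j)\in R_n\setminus R_m$ when $m\neq n$ and $j>m,n$. Inclusion on $\Fs(P)$
therefore has a linear extension in which $R_0<R_1<\cdots$. So Lemma~\ref{lex}
fails if $\preceq$ is replaced by an arbitrary linear extension of inclusion.

\subsection{An uncountable well quasi-ordering with no generating chain in
$L(P)$}

\begin{proposition}
Let $P$ be the disjoint sum of the chains $\omega_1$ and $\omega$, with no
comparabilities between them. No chain in $L(P)$ generates $F(P)$.
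\end{proposition}

\begin{proof}
Suppose $C\subseteq L(P)$ generates $F(P)$. Since $F(P)$ separates the points
of $\Fs(P)$, so does $C$. The empty final segment belongs to no member of
$L(P)$, so each nonempty one belongs to some member of $C$. Also, each $c\in C$
is a lattice combination of the $x_p$ with $p$ in a finite set $\sigma(c)$, and
every $R\in c$ meets $\sigma(c)$.

Let $S_\alpha$ be the tail of the first chain starting at $\alpha$, and $T_n$
the tail of the second starting at $n$. For each $n$ choose $d_n\in C$ with
$T_n\in d_n$. Take $\alpha<\omega_1$ such that $S_\alpha$ misses the countable
set $\bigcup_n\sigma(d_n)$, and then $c\in C$ with $S_\alpha\in c$. For large
$n$ the tail $T_n$ misses $\sigma(c)$. Then $S_\alpha\in c\setminus d_n$ and
$T_n\in d_n\setminus c$, so $C$ is not a chain.
\end{proof}

This poset is bqo, and so belongs to $\calB$ \cite[\S2]{ABK}. It limits only
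the stronger conclusion of Theorem~\ref{main}.

\begin{thebibliography}{9}

\bibitem{ABK}
U.~Abraham, R.~Bonnet and W.~Kubi\'s,
\emph{Poset algebras over well quasi-ordered posets},
arXiv:math/0702585 (2007).

\bibitem{ABKR}
U.~Abraham, R.~Bonnet, W.~Kubi\'s and M.~Rubin,
\emph{On poset Boolean algebras},
Order {\bf 20} (2003), 265--290.

\bibitem{AP}
M.~Aschenbrenner and W.~Y.~Pong,
\emph{Orderings of monomial ideals},
Fund. Math. {\bf 181} (2004), 27--74; arXiv:math/0305384.

\bibitem{BBK}
T.~Banakh, R.~Bonnet and W.~Kubi\'s,
\emph{Vietoris hyperspaces over scattered Priestley spaces},
arXiv:2007.12890.

\bibitem{Gra}
G.~Gr\"atzer,
\emph{General Lattice Theory},
Academic Press, New York, 1978.

\bibitem{Kop}
S.~Koppelberg,
\emph{Handbook of Boolean Algebras}, Vol.~1 (J.~D.~Monk and R.~Bonnet, eds.),
North-Holland, Amsterdam, 1989.

\bibitem{Rado}
R.~Rado,
\emph{Partial well-ordering of sets of vectors},
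Mathematika {\bf 1} (1954), 89--95.

\end{thebibliography}

\end{document}
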